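\documentclass[11pt,letterpaper]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\d}{{\rm d}}
\newcommand{\SG}{{\mathcal S}(G)}
\newcommand{\hS}{\widehat S}

\begin{document}

\title{A short proof of geometric density\\ for invariant random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

\begin{abstract}
Let a countable group $G$ act on a hyperbolic space with infinite limit set and with no fixed point at infinity. By a theorem of Osin, an ergodic invariant random subgroup of $G$ is geometrically dense unless it lies in the elliptic radical. We give a short proof of this theorem in full generality. If an element $h$ of a typical subgroup $H$ moves a limit point, and $U$ is an open set meeting the limit set, then Poincar\'e recurrence provides a conjugate of $h$ which belongs to $H$ and maps the complement of $U$ into $U$. Both parts of geometric density follow at once.
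\end{abstract}

\section{Introduction}

The subgroups of a countable group $G$ form a closed subset $\SG$ of the product space $\{0,1\}^G$, and conjugation defines an action of $G$ on $\SG$ by homeomorphisms.

\begin{defn}[\cite{AGV}]
A Borel probability measure $\mu$ on $\SG$ preserved by this action is called an \emph{invariant random subgroup} (\emph{IRS}) of $G$. It is \emph{ergodic} if all invariant Borel sets have measure $0$ or $1$.
\end{defn}

Suppose that $G$ acts by isometries on a hyperbolic space $S$. Neither the space nor the action is assumed to be proper. Fix $s\in S$ and put $\hS=S\cup\partial S$. The \emph{limit set} of $H\le G$ is $\Lambda(H)=\overline{Hs}\cap\partial S$, where the closure is taken in $\hS$, and $H$ is \emph{elliptic} if $Hs$ is bounded. The action is \emph{of general type} if $\Lambda(G)$ is infinite and no point of $\partial S$ is fixed by $G$. In this case $G$ has a largest normal elliptic subgroup, its \emph{elliptic radical} $E(G)$ (see Proposition \ref{rad}). One calls $H$ \emph{geometrically dense} if $\Lambda(H)=\Lambda(G)$ and no point of $\partial S$ is fixed by $H$. The purpose of this note is to give a simpler proof of the following result.

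\begin{thm}[Osin {\cite[Theorem 1.5]{Osi}}]\label{main}
For every general type action of a countable group $G$ on a hyperbolic space and every ergodic IRS $\mu$ of $G$, either $\mu$-almost every subgroup is geometrically dense, or $\mu$-almost every subgroup is contained in $E(G)$.
\end{thm}

A version for rank one Lie groups appeared earlier in \cite[Proposition 11.3]{7s}. Gekhtman and Levit \cite{GeL} later treated discrete stationary random subgroups of isometry groups of proper hyperbolic spaces, by means of random walks. The work closest to ours, apart from \cite{Osi}, is that of Glasner and Lederle \cite[Theorem 1.7 and Lemma 2.17]{GlL}. They use recurrence along elements with north-south dynamics to exclude fixed points and to obtain equality of limit sets for convergence actions on compact spaces. Recurrence is also combined with extreme proximality on compact spaces in \cite[Theorem 3.15]{AGHJ}, in the study of amenable von Neumann subalgebras. In Theorem \ref{main}, the boundary need not be locally compact and $G$ need not be a convergence group.

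Like Osin, we begin with Poincar\'e recurrence, an idea which he attributes to \cite{Gla}. The proof in \cite{Osi} then finds a loxodromic element in the random subgroup $H$. This takes the density of pairs of loxodromic fixed points, a criterion for a product of two isometries to be loxodromic, and displacement estimates for commutators. Two further arguments identify $\Lambda(H)$ and exclude fixed points.

We replace all of these steps by one ping-pong argument, valid in any Hausdorff space (Proposition \ref{pp}). It shows that if $H\not\le E(G)$, then the closure of \emph{every} $H$-orbit in $\hS$ contains $\Lambda(G)$. For orbits in $S$ this says that $\Lambda(H)=\Lambda(G)$, and for orbits in $\partial S$ it rules out fixed points. No loxodromic element of $H$ is needed. The geometric input concerns only the action of $G$, and in Section 3 we derive it from one identity for Gromov products. No result of \cite{Osi} is assumed.

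\section{Recurrence and compressing actions}

We only need a weak form of the recurrence conditions considered in \cite{Gla,GlL,Osi}.

\begin{defn}
A subgroup $H\le G$ is \emph{weakly recurrent} if for all $g\in G$ and $h\in H$ there is $n\ge 1$ such that $g^nhg^{-n}\in H$.
\end{defn}

\begin{lem}\label{rec}
If $\mu$ is an IRS of a countable group $G$, then $\mu$-almost every subgroup is weakly recurrent.
\end{lem}

\begin{proof}
Given $g,h\in G$, consider the Borel set
$$
W=\{H\in\SG \mid h\in H \text{ and } g^nhg^{-n}\notin H \text{ for all } n\ge 1\}.
$$
If $H\in g^mWg^{-m}$, then $m$ is the largest integer with $g^mhg^{-m}\in H$. So the sets $g^mWg^{-m}$, $m\in\mathbb Z$, are pairwise disjoint. They have equal measure, whence $\mu(W)=0$. There are only countably many pairs $(g,h)$.
\end{proof}

The next notion is a variant of extreme proximality in the sense of S. Glasner \cite{SGl}.

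\begin{defn}
Let $G$ act by homeomorphisms on a Hausdorff space $X$, and let $\Lambda\subseteq X$ be $G$-invariant. The action is \emph{$\Lambda$-compressing} if for any open sets $A,B\subseteq X$, each meeting $\Lambda$, some $g\in G$ satisfies $g(X\setminus B)\subseteq A$.
\end{defn}

Here is the main step. The conjugation trick in it is familiar from the study of normal subgroups of groups of homeomorphisms. The point is that it works with any positive power of the conjugating element.

\begin{prop}\label{pp}
Suppose that the action of $G$ on $X$ is $\Lambda$-compressing, and let $H\le G$ be a weakly recurrent subgroup acting non-trivially on $\Lambda$. Then for every open set $U$ meeting $\Lambda$, some element of $H$ maps $X\setminus U$ into $U$. Consequently, $\Lambda\subseteq\overline{Hx}$ for all $x\in X$.
\end{prop}

\begin{proof}
Let $a\in U\cap\Lambda$ and let $h\in H$ act non-trivially on $\Lambda$. A non-trivial permutation moves at least two points, so $hb\ne b$ for some $b\in\Lambda\setminus\{a\}$. Since $X$ is Hausdorff, there are open neighborhoods $A\subseteq U$ of $a$ and $B$ of $b$ such that $A\cap B=\emptyset$ and $hB\cap B=\emptyset$.

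Choose $g\in G$ with $g(X\setminus B)\subseteq A$, and then $n\ge 1$ with $g^nhg^{-n}\in H$. As $A\subseteq X\setminus B$, we have $g^n(X\setminus B)\subseteq A$ or, equivalently, $g^{-n}(X\setminus A)\subseteq B$. Thus
$$
X\setminus A\;\xrightarrow{\;g^{-n}\;}\; B\;\xrightarrow{\;\;h\;\;}\; X\setminus B\;\xrightarrow{\;g^{n}\;}\; A,
$$
and so $g^nhg^{-n}$ maps $X\setminus U$ into $U$. In particular, every $H$-orbit meets every such $U$, which is the last claim.
\end{proof}

\section{Compression in hyperbolic spaces}

\paragraph{3.1. The Gromov product and the boundary.}
All Gromov products are based at $s$. For $x,y\in S$ we write
$$
(x,y)=\tfrac12\big(\d(x,s)+\d(y,s)-\d(x,y)\big).
$$
For $x,y\in\hS$, we let $(x,y)$ be the supremum of $\liminf_{i,j}(x_i,y_j)$ over all sequences $x_i\to x$, $y_j\to y$ of points of $S$. Note that $0\le (x,y)\le\d(x,s)$ whenever $x\in S$. We use the following textbook facts; see \cite[III.H.3.15--3.17]{BH} and \cite[Section 3.4]{DSU}. (The extensions of the product used in these books differ by a bounded amount.)

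\begin{enumerate}
\item[(a)] There is $\delta\ge0$ such that $(x,z)\ge\min\{(x,y),(y,z)\}-\delta$ for all $x,y,z\in\hS$. If $x\ne y$, then $(x,y)<\infty$.
\item[(b)] The space $\hS$ is Hausdorff, and isometries of $S$ extend to homeomorphisms of $\hS$. The sets $\{z\in\hS\mid (z,a)>r\}$, $r>0$, form a base of neighborhoods of $a\in\partial S$. Thus $z_n\to a$ if and only if $(z_n,a)\to\infty$.
\end{enumerate}

For the rest of this section, $G$ is a group with a general type action on $S$. The only fact about group actions that we need is this.

\begin{enumerate}
\item[(c)] There are $t_n\in G$ and $t^+,t^-\in\partial S$ such that $t_ns\to t^+$ and $t_n^{-1}s\to t^-$.
\end{enumerate}

\noindent One can take the powers of any loxodromic element; such an element exists since $\Lambda(G)$ is infinite \cite[Sections 8.1--8.2]{Gro}. For completeness, Remark \ref{direct} gives a direct proof of (c).

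Our estimates all come from the inequality
\begin{equation}\label{key}
(gz,gs)+(z,g^{-1}s)\ \ge\ \d(s,gs)\qquad\text{for all } g\in G,\ z\in\hS.
\end{equation}
For $z\in S$ this is an equality, as one sees by expanding the two products. For $z\in\partial S$, take points $z_i\to z$ of $S$ and pass to a subsequence along which both summands converge. The first consequence of (\ref{key}) is a form of the well-known convergence property (cf. \cite{Tuk}).

\begin{lem}\label{conv}
Let $g_n\in G$ and $z_n\in\hS$. If $g_ns\to a\in\partial S$ and the products $(z_n,g_n^{-1}s)$ are bounded, then $g_nz_n\to a$. In particular, $g_ns\to a$ implies $g_nz\to a$ for all $z\in S$.
\end{lem}

\begin{proof}
We have $\d(s,g_ns)\ge(g_ns,a)\to\infty$. Hence $(g_nz_n,g_ns)\to\infty$ by (\ref{key}), and $(g_nz_n,a)\to\infty$ by (a).
\end{proof}

\paragraph{3.2. The action on the limit set.}
The next proof combines two classical ideas: minimality of the limit set (cf. \cite[Section 7.4]{DSU}) and duality of boundary points (cf. \cite{CE}).

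\begin{prop}\label{comp}
The action of $G$ on $\hS$ is $\Lambda(G)$-compressing.
\end{prop}

\begin{proof}
We first check that $\Lambda(G)\subseteq\overline{Gx}$ for every $x\in\partial S$. Let $p\in\Lambda(G)$ and choose $f_n\in G$ with $f_ns\to p$. Since $x$ is not fixed by $G$, there is $y\in Gx\setminus\{x\}$. By (a), for each $n$ some $x_n\in\{x,y\}$ satisfies $(x_n,f_n^{-1}s)\le(x,y)+\delta$. By Lemma \ref{conv}, the points $f_nx_n\in Gx$ converge to $p$.

Now let $A,B$ be open sets meeting $\Lambda(G)$, and let $t_n$, $t^\pm$ be as in (c). By the previous paragraph, there are $u,v\in G$ such that $a=ut^+\in A$ and $b=vt^-\in B$. Put $g_n=ut_nv^{-1}$. Then $g_ns\to a$ and $g_n^{-1}s\to b$ by the last claim of Lemma \ref{conv}.

Suppose that no $g_n$ maps $\hS\setminus B$ into $A$, and choose $z_n\notin B$ with $g_nz_n\notin A$. By (b), the products $(z_n,b)$ are bounded while $(g_n^{-1}s,b)\to\infty$. Hence the products $(z_n,g_n^{-1}s)$ are bounded by (a). Lemma \ref{conv} gives $g_nz_n\to a\in A$, a contradiction.
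\end{proof}

The same tools recover the description of the elliptic radical given in \cite[Proposition 3.4]{Osi}.

\begin{prop}\label{rad}
The kernel $K$ of the action of $G$ on $\Lambda(G)$ is the largest normal elliptic subgroup of $G$. That is, $K=E(G)$.
\end{prop}

\begin{proof}
Fix distinct $x_1,x_2,x_3\in\Lambda(G)$ and let $k\in K$. As $kx_i=x_i$, inequality (\ref{key}) shows that each $x_i$ has product at least $\frac12\d(s,ks)$ with $ks$ or with $k^{-1}s$. The same alternative holds for two of the three points, so (a) yields $\frac12\d(s,ks)\le\max_{i\ne j}(x_i,x_j)+\delta$. Thus the normal subgroup $K$ is elliptic.

Any normal subgroup $N$ is weakly recurrent. If $N\not\le K$, then $\Lambda(G)\subseteq\overline{Ns}$ by Propositions \ref{pp} and \ref{comp}, so $N$ is not elliptic.
\end{proof}

\begin{rem}\label{direct}
Since (c) does not require $t^+\ne t^-$, it follows directly from a standard computation (cf. \cite[Chapitre 9]{CDP}). For $t\in G$, put $\ell_n=\d(s,t^ns)$ and $c(t)=\ell_2-\ell_1-2\delta$. Applying (a) to the points $ts$, $t^ns$, $t^{-1}s$, we get $\max\{\ell_{n-1},\ell_{n+1}\}\ge\ell_n+c(t)$. If $c(t)>0$ for some $t$, then induction gives $\ell_{n+1}\ge\ell_n+c(t)$ for all $n\ge1$. Hence for $m\ge n$ we have
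$$
(t^ns,t^ms)=(t^{-n}s,t^{-m}s)=\tfrac12(\ell_n+\ell_m-\ell_{m-n})\ge\tfrac12\ell_n\to\infty,
$$
and we can take $t_n=t^n$. Otherwise $(ts,t^{-1}s)=\ell_1-\frac12\ell_2\ge\frac12\d(s,ts)-\delta$ for all $t\in G$. In that case take any $t_n$ with $t_ns\to a\in\Lambda(G)$; by (a), also $t_n^{-1}s\to a$.
\end{rem}

\section{The dichotomy for invariant random subgroups}

We first state a deterministic version of the dichotomy, in which $G$ need not be countable.

\begin{thm}\label{det}
Let $G$ be a group with a general type action on a hyperbolic space $S$, and let $H\le G$ be weakly recurrent. If $H\not\le E(G)$, then $\Lambda(G)\subseteq\overline{Hx}$ for all $x\in\hS$, and $H$ is geometrically dense.
\end{thm}

\begin{proof}
By Proposition \ref{rad}, $H$ acts non-trivially on $\Lambda(G)$, so the inclusion follows from Propositions \ref{pp} and \ref{comp}. Taking $x=s$, we get $\Lambda(H)=\Lambda(G)$. If $H$ fixed a point $x\in\partial S$, the infinite set $\Lambda(G)$ would lie in $\overline{Hx}=\{x\}$.
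\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\{H\in\SG\mid H\le E(G)\}$ is closed and invariant under conjugation, so its measure is $0$ or $1$. If it is $1$, we are done. If it is $0$, then $\mu$-almost every subgroup is geometrically dense by Lemma \ref{rec} and Theorem \ref{det}.
\end{proof}

\begin{rem}
The conull set in Lemma \ref{rec} does not depend on the action, and the lemma does not require ergodicity. So for any IRS, almost every subgroup satisfies the dichotomy for all general type actions of $G$ simultaneously. This is the form in which the theorem is applied to acylindrically hyperbolic groups in \cite[Section 4.2]{Osi}.
\end{rem}

\end{document}
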